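\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\noindent \textbf{\Large A short proof of the Klein-Reschke theorem\\
on pre-big bang extensions}\\

\vspace{4mm} \parbox{11cm}{\noindent{\small Klein and Reschke showed that, for a broad class of spatially flat Robertson-Walker cosmologies, the metric in the Fermi coordinates of a comoving observer extends continuously through the big bang, with a continuously differentiable leading coefficient $g_{\tau\tau}$. A short, self-contained proof is given. One substitution and one integration by parts express $\sqrt{-g_{\tau\tau}}$ in terms of the Hubble radius, by a formula with no singular terms, and the theorem follows on differentiating that formula. The argument also replaces the original conditions at the big bang by a weaker one, the existence of a finite limit $\dot a(0^{+})$, and shows that this condition is necessary.}}\\
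\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Whether a cosmological model can be continued past its big bang depends on what is required of the metric there. Continuous Lorentzian extensions exist for Milne-like spacetimes \cite{GL, Ling1} and for certain past-eternal inflationary models \cite{YQ, GLQ}, and have been ruled out for other classes of Robertson-Walker spacetimes \cite{Sbierski, Ling2}.\\

\noindent Klein and Reschke \cite{KR} allow the angular part of the metric to degenerate. The spacelike geodesics orthogonal to a comoving observer reach the big bang at a finite proper distance \cite{randles, klein13}, and prolonging them enlarges the observer's Fermi chart to negative cosmological times. The main theorem of \cite{KR} states that, under suitable conditions on the scale factor $a(t)$, the coefficient $g_{\tau\tau}$ is continuously differentiable on the enlarged chart, and that in the spatially flat case the remaining coefficients are continuous.\footnote{See Theorems 8, 12 and 13 of \cite{KR}. We follow the numbering of the arXiv version.} The proof for $g_{\tau\tau}$ passes through eight lemmas and six preliminary theorems. It works with integrals that can be singular at both endpoints, treats the existence and the continuity of each partial derivative separately, and distinguishes the cases $\dot a(0^{+})=0$ and $\dot a(0^{+})>0$. We know of no other proof in the literature.\\

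\noindent In this paper we remove the singularities before differentiating. The Milne Universe, $a(t)=t$, suggests how. There cosmological time $t_{0}$ is related to the Fermi time $\tau$ and proper distance $\rho$ by $t_{0}^{2}+\rho^{2}=\tau^{2}$, so that $t_{0}=\tau\cos\psi$ and $\rho=\tau\sin\psi$. For every $\tau$, the observer is at $\psi=0$ and the big bang is at $\psi=\pi/2$. For a general scale factor we define the angle $\psi$ by $a(t_{0})=a(\tau)\cos\psi$, and prove that,
\begin{equation}\label{intro}
\sqrt{-g_{\tau\tau}}=\frac{H(\tau)}{H(t_{0})}\cos\psi+\frac{\partial\rho}{\partial\tau}\bigg|_{\psi}\sin\psi,
\end{equation}
where $H=\dot a/a$. In the Milne Universe this reads $1=\cos^{2}\psi+\sin^{2}\psi$. In general, $\rho$ is the integral of the Hubble radius $1/H$ with respect to $\psi$, and both terms of Eq.\eqref{intro} are continuous up to the big bang. In their first derivatives with respect to $\tau$ and $\rho$, the only factor that can fail to converge there is $\dot a(t_{0})$.\\

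\noindent Several ingredients come from earlier work. The angle $\psi$ is a reparameterization of the variable $\sigma=\sec^{2}\psi$ of Klein and Randles \cite{randles}, and $\sin\psi$ is the kinematic relative speed of a comoving particle \cite{Bolos12}. In de Sitter space $\psi=H\rho$, the angle that appears in \cite{CM}. Our integration by parts essentially reverses one used in \cite{randles} to obtain the standard formula for $g_{\tau\tau}$. Monotonicity of the Hubble radius is used in \cite{klein13}, where the derivative of the Fermi radius is also found. The extension itself is that of \cite{KR}. Our contribution is to base the regularity proof on Eq.\eqref{intro}, and no lemma or estimate from these papers is assumed.\\

\noindent Section \ref{charts} recalls the definition of the extended metric, and Section \ref{hubble} makes the change of variable. Eq.\eqref{intro} is proved in Section \ref{limit} and differentiated in Section \ref{C1sec}. Section \ref{extend} treats the angular coefficients and ends with the full result, Theorem \ref{main}. Examples and conclusions occupy Sections \ref{examples} and \ref{conclusions}. A brief appendix covers scale factors whose third derivative is discontinuous.

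\section{Fermi charts and their extensions}\label{charts}

Let $\mathcal{M}$ be the Robertson-Walker spacetime with line element,
\begin{equation}\label{frw}
ds^{2}=-dt^{2}+a^{2}(t)\left[d\chi^{2}+S_{k}^{2}(\chi)\,d\Omega^{2}\right],\qquad t>0,
\end{equation}
where $k=0$ or $-1$, $S_{0}(\chi)=\chi$, $S_{-1}(\chi)=\sinh\chi$, and $d\Omega^{2}=d\theta^{2}+\sin^{2}\theta\,d\phi^{2}$. We use the terminology of \cite{klein13, KR}, written in terms of the deceleration and jerk parameters,
\begin{equation}
q=-\frac{a\ddot a}{\dot a^{2}},\qquad j=\frac{a^{2}\dddot{a}}{\dot a^{3}}.
\end{equation}

\begin{definition}
A scale factor is \emph{regular} if it is a continuous increasing bijection of $[0,\infty)$, and on $(0,\infty)$ it is $\mathcal{C}^{2}$ with $\dot a>0$ and $q\geq-1$. It is \emph{strongly regular} if also $|q|\leq K$ for some constant $K$. It has \emph{bounded jerk} if $\dddot{a}$ exists on $(0,\infty)$ and $j$ is bounded.
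\end{definition}

\noindent Extend $a(t)$ as an even function, and write $A=a(\tau)$ throughout. The Fermi radius, denoted by $\rho_{\mathcal{M}_{\tau}}$ in \cite{KR}, is,
\begin{equation}\label{radius}
R(\tau)=\int_{0}^{\tau}\frac{a(t)\,dt}{\sqrt{A^{2}-a^{2}(t)}}.
\end{equation}
Let $D=\{(\tau,\rho):\tau>0,\ |\rho|<2R(\tau)\}$, and let $D^{+}$ and $D^{0}$ be the subsets on which $|\rho|<R(\tau)$ and $|\rho|=R(\tau)$ respectively. Cosmological time $t_{0}(\tau,\rho)\in(-\tau,\tau]$ is defined on $D$ by,
\begin{equation}\label{rho}
|\rho|=\int_{t_{0}}^{\tau}\frac{a(t)\,dt}{\sqrt{A^{2}-a^{2}(t)}},
\end{equation}
so that $D^{0}$ is the big bang, $t_{0}=0$. The leading coefficient of the extended metric is defined in \cite{KR} by,
\begin{equation}\label{N}
g_{\tau\tau}=-N^{2},\qquad N(\tau,\rho)=1-\dot a(\tau)f(\tau,t_{0}),
\end{equation}
where,
\begin{equation}\label{f}
f(\tau,t_{0})=\int_{t_{0}}^{\tau}\frac{\ddot a(t)}{\dot a^{2}(t)}\left(\frac{\sqrt{A^{2}-a^{2}(t_{0})}}{\sqrt{A^{2}-a^{2}(t)}}-1\right)dt\qquad\text{for }t_{0}\geq0,
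\end{equation}
and $f(\tau,t_{0})=2f(\tau,0)-f(\tau,-t_{0})$ for $t_{0}<0$. Convergence of these integrals is verified below. For $k=0$, put,
\begin{equation}\label{r}
r=a(t_{0})\int_{|t_{0}|}^{\tau}\frac{A\,dt}{a(t)\sqrt{A^{2}-a^{2}(t)}},\qquad \lambda=\frac{r^{2}-\rho^{2}}{\rho^{4}},
\end{equation}
with values at $t_{0}=0$ and at $\rho=0$ understood as limits. The extended metric, in polar coordinates and in Cartesian coordinates with $\rho=|x|$, is,
\begin{equation}\label{metric}
\begin{split}
ds^{2}&=g_{\tau\tau}\,d\tau^{2}+d\rho^{2}+r^{2}d\Omega^{2}\\
&=g_{\tau\tau}\,d\tau^{2}+\sum_{l,m=1}^{3}\left[\delta_{lm}+\lambda\,(\rho^{2}\delta_{lm}-x^{l}x^{m})\right]dx^{l}dx^{m}.
\end{split}
\end{equation}
For a regular scale factor, its restriction to $|x|<R(\tau)$ is the metric of Eq.\eqref{frw} in the maximal Fermi chart of the observer at $\chi=0$ \cite{klein13}. This fact serves only to identify Eq.\eqref{metric} as an extension of $\mathcal{M}$. All regularity statements will be proved from the formulas above.\\

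\noindent The functions $t_{0}$, $N$ and $r$ are even in $\rho$. Because the integrand in Eq.\eqref{rho} is even, their values beyond the big bang are given by reflection. For $R(\tau)<\rho<2R(\tau)$ and $\rho^{*}=2R(\tau)-\rho$,
\begin{gather}
t_{0}(\tau,\rho)=-t_{0}(\tau,\rho^{*}),\qquad r(\tau,\rho)=r(\tau,\rho^{*}),\label{reflect1}\\
N(\tau,\rho)=2N(\tau,R(\tau))-N(\tau,\rho^{*}).\label{reflect2}
\end{gather}

\section{Proper distance and the Hubble radius}\label{hubble}

Let $a(t)$ be regular, and regard the Hubble radius as a function of $s=a(t)$,
\begin{equation}
h(a(t))=\frac{a(t)}{\dot a(t)}.
\end{equation}
Since $s\,d/ds=h\,d/dt$, we have,
\begin{equation}\label{h1}
h_{1}(s)\equiv s\,h'(s)=(1+q)\,h(s)\geq0.
\end{equation}
Thus $h$ is positive and nondecreasing. Its limit at $s=0$ is zero, because $\int_{0}^{A}h(s)\,ds/s=\tau$ is finite. We set $h(0)=h_{1}(0)=0$. Then $h$ is continuous on $[0,\infty)$, and so is $h_{1}$ when $a(t)$ is strongly regular.\\

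\noindent The substitution used in this paper is,
\begin{equation}\label{sub}
a(t)=A\cos u,\qquad \frac{dt}{\sqrt{A^{2}-a^{2}(t)}}=-\frac{du}{\dot a(t)}=-\frac{h(A\cos u)}{A\cos u}\,du.
\end{equation}
On the strip $\Sigma=\{(\tau,\psi):\tau>0,\ |\psi|\leq\pi/2\}$ define,
\begin{equation}
P(\tau,\psi)=\int_{0}^{\psi}h(A\cos u)\,du,\qquad P_{1}(\tau,\psi)=\int_{0}^{\psi}h_{1}(A\cos u)\,du.
\end{equation}
From now on $H$ stands for $H(\tau)$.

\begin{lemma}\label{chart}
Let $a(t)$ be regular. The map $(\tau,\psi)\mapsto(\tau,\rho)=(\tau,P(\tau,\psi))$ is a homeomorphism of $\Sigma$ onto $D^{+}\cup D^{0}$, and a $\mathcal{C}^{1}$ diffeomorphism of the interior of $\Sigma$ onto $D^{+}$. Under this map $a(t_{0})=A\cos\psi$. The functions $R$ and $t_{0}$ are continuous.
\end{lemma}

\begin{proof}
If $t_{0}\geq0$ and $a(t_{0})=A\cos\psi$ with $0\leq\psi\leq\pi/2$, then Eq.\eqref{sub} turns Eq.\eqref{rho} into $|\rho|=P(\tau,\psi)$. In particular $R(\tau)=P(\tau,\pi/2)<\infty$. Now $P$ is continuous on $\Sigma$, and is odd and strictly increasing in $\psi$. The map is therefore a continuous bijection. It preserves $\tau$ and is a homeomorphism on each compact slab $\tau_{1}\leq\tau\leq\tau_{2}$, so its inverse is continuous. For $|\psi|<\pi/2$, $P$ is $\mathcal{C}^{1}$ with $\partial_{\psi}P=h(A\cos\psi)>0$, and the inverse function theorem applies. Finally, $t_{0}=a^{-1}(A\cos\psi)$ is continuous on $D^{+}\cup D^{0}$, and hence on $D$ by Eq.\eqref{reflect1}.
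\end{proof}

\begin{lemma}\label{dP}
If $a(t)$ is strongly regular, then $P_{1}$ is continuous and $\partial_{\tau}P=HP_{1}$ on $\Sigma$. In particular, $R$ is $\mathcal{C}^{1}$ and $\dot R(\tau)=HP_{1}(\tau,\pi/2)>0$.
\end{lemma}

\begin{proof}
The derivative $\partial_{\tau}h(A\cos u)=Hh_{1}(A\cos u)$ is continuous on $\Sigma$, so we may differentiate under the integral. The nonnegative function $h_{1}$ is not identically zero on $(0,A)$, since $h(0)=0<h(A)$. Hence $P_{1}(\tau,\pi/2)>0$.
\end{proof}

\section{$g_{\tau\tau}$ at the big bang}\label{limit}

We now prove Eq.\eqref{intro}. Let $n(\tau,\psi)=N(\tau,P(\tau,\psi))$ denote $N$ in the new variables.

\begin{theorem}\label{formula}
If $a(t)$ is strongly regular, then on all of $\Sigma$,
\begin{equation}\label{key}
n(\tau,\psi)=H\left[h(A\cos\psi)\cos\psi+P_{1}(\tau,\psi)\sin\psi\right].
\end{equation}
Consequently $N$ is continuous on $D$, positive on $D^{+}\cup D^{0}$, and equal to $\dot R(\tau)$ on $D^{0}$.
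\end{theorem}

\begin{proof}
Both sides of Eq.\eqref{key} are even in $\psi$. Suppose first that $0\leq\psi<\pi/2$. Since $\ddot a/\dot a^{2}$ is the derivative of $-1/\dot a$, and also equals $-q/a$, Eqs.\eqref{N} and \eqref{f} give,
\begin{equation}
n=\dot a(\tau)\left[\frac{1}{\dot a(t_{0})}+A\sin\psi\int_{t_{0}}^{\tau}\frac{q(t)\,dt}{a(t)\sqrt{A^{2}-a^{2}(t)}}\right].
\end{equation}
By Eq.\eqref{sub} and the relation $qh=h_{1}-h$, this is,
\begin{equation}\label{before}
n=H\left[\frac{h(A\cos\psi)}{\cos\psi}+\sin\psi\int_{0}^{\psi}\frac{(h_{1}-h)(A\cos u)}{\cos^{2}u}\,du\right].
\end{equation}
With $h$ and $h_{1}$ evaluated at $A\cos u$,
\begin{equation}
\frac{d}{du}\left(h\tan u\right)=-h_{1}\tan^{2}u+h\sec^{2}u=h_{1}-\frac{h_{1}-h}{\cos^{2}u}.
\end{equation}
The integral in Eq.\eqref{before} thus equals $P_{1}-h(A\cos\psi)\tan\psi$, and Eq.\eqref{key} follows.\\

\noindent To include $\psi=\pi/2$ we need only check that $f(\tau,t_{0})\to f(\tau,0)$ as $t_{0}\to0^{+}$ with $\tau$ fixed. Writing $w=\sqrt{A^{2}-a^{2}(t)}$, the integrand in Eq.\eqref{f} is bounded in absolute value by,
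\begin{equation}
\frac{K}{a(t)}\left(\frac{A}{w}-1\right)=\frac{Ka(t)}{w(A+w)}\leq\frac{K}{A}\,\frac{a(t)}{w}.
\end{equation}
The right side has integral $KR(\tau)/A$ over $(0,\tau)$, so dominated convergence applies.\\

\noindent The right side of Eq.\eqref{key} is continuous on $\Sigma$. For $|\psi|<\pi/2$ its first term is positive and its second is nonnegative, and at $\psi=\pm\pi/2$ it equals $\dot R>0$. Lemma \ref{chart} and Eq.\eqref{reflect2} give the remaining assertions.
\end{proof}

\section{$\mathcal{C}^{1}$ regularity of $g_{\tau\tau}$}\label{C1sec}

The bound on the jerk is needed only to differentiate $P_{1}$ with respect to $\tau$.

\begin{lemma}\label{dP1}
If $a(t)$ is strongly regular with bounded jerk, then $\partial_{\tau}P_{1}$ exists and is continuous on $\Sigma$. In particular, $R$ is $\mathcal{C}^{2}$.
\end{lemma}

\begin{proof}
From $h\dot q=q+2q^{2}-j$ and Eq.\eqref{h1},
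\begin{equation}\label{h2}
h_{2}(s)\equiv s\,h_{1}'(s)=(1+3q+3q^{2}-j)\,h(s).
\end{equation}
Thus $h_{2}$ is bounded on bounded subsets of $(0,\infty)$, and differentiation under the integral gives,
\begin{equation}\label{P2}
\partial_{\tau}P_{1}=H\int_{0}^{\psi}h_{2}(A\cos u)\,du.
\end{equation}
When $\dddot{a}$ is continuous, this is continuous on $\Sigma$ by dominated convergence. The appendix shows that the same is true for any measurable $h_{2}$ that is bounded on bounded sets.
\end{proof}

\begin{theorem}\label{C1}
Let $a(t)$ be strongly regular with bounded jerk. Then $g_{\tau\tau}$ is continuously differentiable on $D$ if and only if the limit $\dot a(0^{+})$ exists and is finite. In that case, at $\rho=R(\tau)$,
\begin{equation}\label{boundary}
\partial_{\rho}N=L(\tau)\equiv\frac{\dot a(0^{+})\dot R(\tau)-\dot a(\tau)}{a(\tau)},\qquad \partial_{\tau}N=\ddot R-\dot RL.
\end{equation}
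\end{theorem}

\begin{proof}
By Eq.\eqref{key} and Lemma \ref{dP1},
\begin{equation}
\partial_{\tau}n=\frac{\dot H}{H}\,n+H\left[Hh_{1}(A\cos\psi)\cos\psi+\partial_{\tau}P_{1}\sin\psi\right]
\end{equation}
is continuous on $\Sigma$. At $\psi=\pi/2$ it equals $\ddot R$, because $n=\dot R$ there. When Eq.\eqref{key} is differentiated with respect to $\psi$, the two terms $\pm h_{1}(A\cos\psi)\sin\psi$ cancel, leaving,
\begin{equation}
\partial_{\psi}n=H\left[P_{1}\cos\psi-h(A\cos\psi)\sin\psi\right],\qquad|\psi|<\pi/2.
\end{equation}
So $N$ is $\mathcal{C}^{1}$ on $D^{+}$. Since $\partial_{\psi}P=h(A\cos\psi)=A\cos\psi/\dot a(t_{0})$ and $\partial_{\tau}P=HP_{1}$, the chain rule gives,
\begin{equation}\label{gradient}
\partial_{\rho}N=H\left[\frac{\dot a(t_{0})}{A}\,P_{1}-\sin\psi\right],\qquad \partial_{\tau}N=\partial_{\tau}n-HP_{1}\,\partial_{\rho}N.
\end{equation}

\noindent Suppose that $\dot a(0^{+})$ exists and is finite. Then $\dot a(t_{0})$ extends continuously to $\Sigma$, and therefore so do both expressions in Eq.\eqref{gradient}. By Lemma \ref{chart}, as a point of the curve $\rho=R(\tau)$ is approached from within $D^{+}$, the derivatives $\partial_{\rho}N$ and $\partial_{\tau}N$ tend to $L$ and $\ddot R-\dot RL$ respectively.\\

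\noindent On the other side of the curve, $N(\tau,\rho)=2\dot R-N(\tau,2R-\rho)$ by Eq.\eqref{reflect2}. This is $\mathcal{C}^{1}$ because $R$ is $\mathcal{C}^{2}$. As the curve is approached from that side,
\begin{equation}
\partial_{\rho}N\to L,\qquad\partial_{\tau}N\to2\ddot R-(\ddot R-\dot RL)-2\dot RL=\ddot R-\dot RL.
\end{equation}
The limits from the two sides agree. Now $N$ is continuous, and each coordinate line meets the curve at most once because $\dot R>0$. The mean value theorem along these lines shows that both partial derivatives exist on the curve and equal their limits. The curve $\rho=-R(\tau)$ is covered by symmetry. Hence $N$ and $g_{\tau\tau}=-N^{2}$ are $\mathcal{C}^{1}$ on $D$.\\

\noindent Conversely, if $g_{\tau\tau}$ is $\mathcal{C}^{1}$, then so is $N=\sqrt{-g_{\tau\tau}}$ near $D^{0}$, where $N>0$. Fix $\tau$, solve the first equation in \eqref{gradient} for $\dot a(t_{0})$, and let $\psi\to\pi/2$. Since $P_{1}(\tau,\pi/2)>0$, the limit exists and is finite.
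\end{proof}

\begin{remark}\label{compare}
Theorem 8 of \cite{KR} assumes strong regularity, bounded jerk, and one of two further conditions: either $0<\dot a(0^{+})<\infty$, or $\dot a(0^{+})=0$ with $\ddot a\geq0$ near $t=0$. Both cases are contained in Theorem \ref{C1}.
\end{remark}

\section{$\overline{\mathcal{M}}$ in $1+1$ and $3+1$ dimensions}\label{extend}

\subsection{Angular coefficients}

The same substitution handles the functions in Eq.\eqref{r}.

\begin{lemma}\label{angular}
If $a(t)$ is regular, then $r$ and $\lambda$ extend continuously to $D$, with $r=0$ on $D^{0}$ and $\lambda(\tau,0)=-H^{2}/3$.\footnote{In \cite{KR}, $\lambda$ is assigned the value $0$ at $\rho=0$. Continuity requires the value given here. The choice has no effect on the metric, since the factor multiplying $\lambda$ in Eq.\eqref{metric} vanishes at $x=0$.}
\end{lemma}

\begin{proof}
By symmetry and Eq.\eqref{reflect1}, it is enough to consider $0\leq\psi\leq\pi/2$. For $\psi<\pi/2$, Eq.\eqref{sub} gives the continuous expression,
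\begin{equation}
r=\cos\psi\int_{0}^{\psi}h(A\cos u)\sec^{2}u\,du.
\end{equation}
Split the integral at a fixed $u_{1}\in(0,\pi/2)$. Since $h$ is nondecreasing, for $\psi>u_{1}$,
\begin{equation}
0<r\leq h(A)\tan u_{1}\cos\psi+h(A\cos u_{1}).
\end{equation}
As $(\tau,\psi)\to(\tau_{0},\pi/2)$ the right side tends to $h(a(\tau_{0})\cos u_{1})$, which is arbitrarily small for $u_{1}$ near $\pi/2$. Thus $r\to0$, and it remains only to examine $\lambda$ at $\rho=0$.\\

\noindent As $(\tau,\psi)\to(\tau_{0},0)$ we have $h(A\cos u)=c+o(1)$, with $c=1/H(\tau_{0})$, and $\cos\psi\sec^{2}u-1=O(\psi^{2})$, uniformly for $0\leq u\leq\psi$. Hence $\rho=c\psi+o(\psi)$ and,
\begin{equation}
r-\rho=\int_{0}^{\psi}h(A\cos u)(\cos\psi\sec^{2}u-1)\,du=c(\sin\psi-\psi)+o(\psi^{3}).
\end{equation}
It follows that $\lambda=(r-\rho)(r+\rho)/\rho^{4}\to-1/(3c^{2})$.
\end{proof}

\subsection{The extended spacetime}

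The function $N$ may vanish at negative cosmological times, so the chart is restricted as in \cite{KR}. Let $\rho_{\max}(\tau)$ be the first zero of $N(\tau,\cdot)$ in $(0,2R(\tau))$, or $2R(\tau)$ if there is none, and set,
\begin{equation}
\begin{split}
D_{2}&=\{(\tau,\rho):\tau>0,\ |\rho|<\rho_{\max}(\tau)\},\\
D_{\mathrm{Fermi}}&=\{(\tau,x):\tau>0,\ x\in\mathbb{R}^{3},\ |x|<\rho_{\max}(\tau)\}.
\end{split}
\end{equation}
For a strongly regular scale factor, Theorem \ref{formula} shows that $\rho_{\max}>R$. Both sets are open, because if $N>0$ on a compact segment $\{\tau\}\times[-\rho,\rho]\subset D$, then $N>0$ on a neighborhood of it. The spacetime $\overline{\mathcal{M}}$ is obtained by attaching $D_{\mathrm{Fermi}}$ to $\mathcal{M}$ along the maximal Fermi chart. In $1+1$ dimensions one omits the angular terms and attaches $D_{2}$. In either case the big bang $\mathcal{M}^{0}$ is the set $t_{0}=0$. We can now state the full result.

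\begin{theorem}\label{main}
Let $a(t)$ be strongly regular.
\begin{enumerate}
\item[(a)] In $1+1$ dimensions, $g_{\tau\tau}d\tau^{2}+d\rho^{2}$ is a continuous Lorentzian metric on $D_{2}$, and $\mathcal{M}^{0}$ consists of two lightlike $\mathcal{C}^{1}$ curves.
\item[(b)] In $3+1$ dimensions with $k=0$, the functions $g_{\tau\tau}$ and $\lambda$ are continuous on $D_{\mathrm{Fermi}}$, and $g_{\theta\theta}=r^{2}$ and $g_{\phi\phi}=r^{2}\sin^{2}\theta$ are continuous in the corresponding polar chart. The metric has rank $2$ on $\mathcal{M}^{0}$ and is Lorentzian elsewhere.
\item[(c)] If, moreover, $a(t)$ has bounded jerk and $\dot a(0^{+})$ exists and is finite, then $g_{\tau\tau}$ is continuously differentiable on $D_{2}$, on $D_{\mathrm{Fermi}}$, and in the polar chart.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Theorem \ref{formula}, $N$ is continuous and positive on $D_{2}$. The tangent vectors $(1,\pm\dot R)$ to the curves $\rho=\pm R(\tau)$ have squared length $-N^{2}+\dot R^{2}=0$.\\

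\noindent (b) Continuity follows from Theorem \ref{formula} and Lemma \ref{angular}. The Cartesian matrix of Eq.\eqref{metric} is Minkowskian at $x=0$, and elsewhere has eigenvalues $-N^{2}$, $1$, $r^{2}/\rho^{2}$, $r^{2}/\rho^{2}$. For $\rho>0$, the function $r$ vanishes exactly on $\mathcal{M}^{0}$.\\

\noindent (c) By Theorem \ref{C1}, only the points $x=0$ of $D_{\mathrm{Fermi}}$ need attention. Since $N$ is $\mathcal{C}^{1}$ and even in $\rho$, we have $\partial_{\rho}N(\tau,0)=0$. The spatial gradient of $N(\tau,|x|)$ therefore exists and vanishes at $x=0$. Elsewhere it equals $\partial_{\rho}N\,x/|x|$, so it is continuous. The derivative $\partial_{\tau}N(\tau,|x|)$ is continuous as well.
\end{proof}

\noindent In view of Remark \ref{compare}, Theorems \ref{C1} and \ref{main} contain Theorems 8, 9, 12, 13 and 14 of \cite{KR}.

\section{Examples}\label{examples}

The power laws $a(t)=t^{\alpha}$, $\alpha>0$, are strongly regular with constant $q$ and $j$. Here $h(s)=s^{1/\alpha}/\alpha$, so that $P_{1}=\rho/\alpha$ and,
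\begin{equation}
R(\tau)=C_{\alpha}\tau,\qquad C_{\alpha}=\frac{1}{\alpha}\int_{0}^{\pi/2}\cos^{1/\alpha}u\,du.
\end{equation}
For $0\leq\rho\leq R(\tau)$, Eq.\eqref{key} becomes,
\begin{equation}
\sqrt{-g_{\tau\tau}}=\left(\frac{t_{0}}{\tau}\right)^{\alpha+1}+\frac{\rho}{\tau}\sqrt{1-\left(\frac{t_{0}}{\tau}\right)^{2\alpha}}.
\end{equation}
By Theorem \ref{C1}, the extension of $g_{\tau\tau}$ is $\mathcal{C}^{1}$ exactly when $\alpha\geq1$. For $\alpha>1$, Eq.\eqref{boundary} gives $L=-\alpha/\tau$, and so at $\rho=R(\tau)$,
\begin{equation}
g_{\tau\tau}=-C_{\alpha}^{2},\qquad\partial_{\rho}g_{\tau\tau}=\frac{2\alpha C_{\alpha}}{\tau},\qquad\partial_{\tau}g_{\tau\tau}=-\frac{2\alpha C_{\alpha}^{2}}{\tau}.
\end{equation}
These agree with the values obtained from hypergeometric functions in \cite{KR}.\\

\noindent For an example outside the hypotheses of Theorem 8 of \cite{KR}, take,
\begin{equation}
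h(s)=s^{2/3}\exp\left(-\tfrac{2}{3}\cos\ln s\right),
\end{equation}
and define $a(t)$ by $t=\int_{0}^{a(t)}h(s)\,ds/s$. Then $1+q=\frac{2}{3}(1+\sin\ln a)$, so $a(t)$ is strongly regular. The ratio $h_{2}/h$ is bounded, so the jerk is bounded by Eq.\eqref{h2}. Also $\dot a=a/h(a)\to0$ as $t\to0^{+}$. All of Theorem \ref{main} applies, although $\ddot a$ changes sign arbitrarily close to the big bang.

\section{Conclusions}\label{conclusions}

The angle $\psi$ maps the Fermi chart, together with the big bang, onto a fixed strip, where $\sqrt{-g_{\tau\tau}}$ is given by the nonsingular formula \eqref{key}. The role of each hypothesis can then be read off. The inequality $q\geq-1$ makes the Hubble radius decrease to zero at the big bang. For $k=0$ this alone forces the angular coefficients to vanish there, without the conditions on derivatives of $a(t)$ at $t=0$ imposed in Corollary 1 of \cite{KR}. A bound on $q$ makes the Fermi radius $\mathcal{C}^{1}$, the metric continuous, and the big bang lightlike. A bound on $j$ makes the Fermi radius $\mathcal{C}^{2}$. Given these, $g_{\tau\tau}$ is $\mathcal{C}^{1}$ across the big bang precisely when the factor $\dot a(t_{0})$ in Eq.\eqref{gradient} has a finite limit.

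\section{Appendix}\label{appendix}

We complete the proof of Lemma \ref{dP1} without assuming that $\dddot{a}$ is continuous. The integral in Eq.\eqref{P2} is odd in $\psi$, so let $0\leq\psi\leq\pi/2$. With $s=A\cos u$,
\begin{equation}\label{kernel}
\int_{0}^{\psi}h_{2}(A\cos u)\,du=\int_{0}^{\infty}h_{2}(s)\,\kappa(s)\,ds,
\end{equation}
where $\kappa(s)=(A^{2}-s^{2})^{-1/2}$ for $A\cos\psi<s<A$, and $\kappa(s)=0$ otherwise. Note that $\int\kappa=\psi$. If $(\tau_{m},\psi_{m})\to(\tau,\psi)$ with $\psi_{m}\geq0$, the corresponding kernels $\kappa_{m}$ converge to $\kappa$ almost everywhere. Since $0\leq(\kappa-\kappa_{m})^{+}\leq\kappa$, dominated convergence gives, as in Scheff\'e's lemma,
\begin{equation}
\int|\kappa_{m}-\kappa|=2\int(\kappa-\kappa_{m})^{+}+(\psi_{m}-\psi)\to0.
\end{equation}
All of the kernels are supported in one bounded interval, on which $h_{2}$ is bounded and measurable. Hence the integral in Eq.\eqref{kernel} is continuous in $(\tau,\psi)$.\qed

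\end{document}
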